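\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{thmInt}{Theorem}
\renewcommand{\thethmInt}{\Alph{thmInt}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\cA}{\mathbf{A}}\newcommand{\cB}{\mathbf{B}}\newcommand{\cC}{\mathbf{C}}
\newcommand{\cD}{\mathbf{D}}\newcommand{\cE}{\mathbf{E}}\newcommand{\cH}{\mathbf{H}}
\newcommand{\cI}{\mathbf{I}}\newcommand{\cO}{\mathbf{O}}\newcommand{\cP}{\mathbf{P}}
\newcommand{\cQ}{\mathbf{Q}}\newcommand{\cT}{\mathbf{T}}\newcommand{\cV}{\mathbf{V}}
\newcommand{\cW}{\mathbf{W}}\newcommand{\cZ}{\mathbf{Z}}
\newcommand{\K}{\mathcal{K}}\newcommand{\N}{\mathcal{N}}
\newcommand{\dgCat}{\mathbf{dgCat}}
\newcommand{\ACat}{\mathbf{A_\infty Cat}}
\newcommand{\ACatn}{\mathbf{A_\infty Cat^n}}
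\newcommand{\ACatu}{\mathbf{A_\infty Cat^u}}
\newcommand{\ACatc}{\mathbf{A_\infty Cat^c}}
\newcommand{\Fun}{\mathbf{Fun}}
\newcommand{\Ho}{\mathrm{Ho}}\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Mor}{\mathrm{Mor}}\newcommand{\Iso}{\mathrm{Iso}}
\newcommand{\Path}{\mathrm{Path}}\newcommand{\Cone}{\mathrm{Cone}}
\newcommand{\id}{\mathrm{id}}

\begin{document}

\title[Model structures on the categories of $A_\infty$ categories]{Model structures on the categories of $A_\infty$ categories and their localizations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Over any commutative dg ring, we construct model structures without limits on the categories of strictly unital, unital and cohomologically unital $A_\infty$ categories. The morphisms are not required to be strict, and the weak equivalences are the quasi-equivalences. This solves a problem left open by Canonaco, Ornaghi and Stellari, refines their comparison with dg categories to a comparison of model structures, and extends it to dg base rings. The categories of $A_\infty$ functors satisfy the pullback axiom of a closed model category. Over an ordinary ring, we prove that no model structure with the same weak equivalences has further fibrations, and that the naive quotient of the strictly unital category is not equivalent to the homotopy category of dg categories.
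\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

The homotopy theory of dg categories rests on Tabuada's model structure \cite{Ta}, whose weak equivalences are the quasi-equivalences. Many categories of geometric origin, Fukaya categories above all, are only $A_\infty$ categories, and their units are seldom strict. One is thus led to the inclusions
\[
\dgCat\hookrightarrow\ACat\hookrightarrow\ACatu\hookrightarrow\ACatc \tag{$*$}
\]
of dg categories into strictly unital, unital and cohomologically unital $A_\infty$ categories. The morphisms of the last three categories are all $A_\infty$ functors of the corresponding kind. The last two coincide over a field.

Canonaco, Ornaghi and Stellari showed that these inclusions become equivalences once the quasi-equivalences are inverted, first over a field \cite{COS1} and then, with corrections, over a commutative ring \cite{COS2}. They had to work without a model structure on the $A_\infty$ side, where equalizers do not exist. For $A_\infty$ \emph{algebras} over a field, Lef\`evre-Hasegawa \cite{LH} had proved that all of Quillen's axioms hold except the one on limits and colimits. Whether this is so for $A_\infty$ categories was left open in \cite[Section 1.5]{COS1}.

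We show that it is, for each notion of unit and over any commutative dg ring $R$. By a \emph{model structure without limits} we mean classes of weak equivalences, fibrations and cofibrations satisfying the two-out-of-three, retract, lifting and factorization axioms, in a category with an initial object, finite products, and pullbacks of fibrations along arbitrary morphisms. We call an $A_\infty$ functor $p$ a \emph{fibration} if its linear components $p^1$ are split surjections of graded modules and $H^0(p)$ is an isofibration. We write $F\approx G$ if there is a natural transformation $F\to G$ whose components are isomorphisms in $H^0$.

\begin{thmInt}\label{thmA}
Let $R$ be a commutative dg ring and let $\K$ be one of the categories in $(*)$.
\begin{enumerate}
\item[(i)] The quasi-equivalences and the fibrations define a model structure without limits on $\K$, in which every object is fibrant.
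\item[(ii)] The inclusions $(*)$ are exact and induce equivalences of $\infty$-categorical localizations. The first one is the right adjoint of a Quillen equivalence.
\item[(iii)] Let $\K\neq\dgCat$. An object is cofibrant if and only if its modules of morphisms are h-projective and, when $\K=\ACat$, its units are split. If $\cA$ is cofibrant, then $i\colon\cA\to\cB$ is a cofibration if and only if $\cB$ is cofibrant, $i$ is injective on objects and the maps $i^1$ are split injections of graded modules. Moreover, for cofibrant $\cA$ and arbitrary $\cB$,
\[
\Ho(\K)(\cA,\cB)=\K(\cA,\cB)/\!\approx.
\]
\end{enumerate}
\end{thmInt}

Over a field, every object of $\ACatc$ is therefore fibrant and cofibrant, and the cofibrations are the functors which are injective on objects and on morphisms. The equivalence $\Ho(\ACatc)\cong\ACatc/\!\approx$ of \cite{COS1} becomes the usual description of the homotopy category of a model category. Allowing dg base rings includes $\mathbb{Z}/2$-graded categories, by taking $R=\Bbbk[t^{\pm1}]$ with $t$ of degree $2$.

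The second theme of \cite{COS1,COS2} is Kontsevich's description of the internal Homs of $\Ho(\dgCat)$ as categories of $A_\infty$ functors. Categories of dg functors are not compatible with Tabuada's model structure. We show that the categories $\Fun_\K(\cA,\cB)$ of $A_\infty$ functors are compatible with ours, so that Kontsevich's formula computes a right derived functor.

\begin{thmInt}\label{thmB}
Let $\K$ be $\ACat$, $\ACatu$ or $\ACatc$. Let $i\colon\cA\to\cB$ be a cofibration and $p\colon\cP\to\cQ$ a fibration in $\K$. If $\K=\ACatc$, assume that $\cA$ is cofibrant. Then
\[
\Fun_\K(\cB,\cP)\longrightarrow\Fun_\K(\cA,\cP)\times_{\Fun_\K(\cA,\cQ)}\Fun_\K(\cB,\cQ)
\]
is a fibration in $\K$. It is a quasi-equivalence if $i$ or $p$ is one.
\end{thmInt}

One might hope to drop the splitting from the definition of a fibration, to have pushouts along cofibrations, or to remove the hypothesis on $\cA$ from the last formula of Theorem \ref{thmA}. None of this is possible in general.

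\begin{thmInt}\label{thmC}
Let $R$ be a non-zero commutative ring and let $\K$ be $\ACat$, $\ACatu$ or $\ACatc$.
\begin{enumerate}
\item[(i)] In any model structure without limits on $\K$ whose weak equivalences are the quasi-equivalences, every fibration is a fibration in our sense. There is such a structure whose fibrations include those of Tabuada if and only if $R$ is semisimple.
\item[(ii)] There are two cofibrations with the same cofibrant source which have no pushout in $\K$.
\item[(iii)] Let $\K\ne\ACatc$. If $\K(\cA,\cB)/\!\approx\;\to\Ho(\K)(\cA,\cB)$ is bijective for every $\cB$, then $\cA$ is cofibrant.
\item[(iv)] There is no equivalence of categories between $\ACat/\!\approx$ and $\Ho(\dgCat)$.
\end{enumerate}
\end{thmInt}

An equivalence as in (iv) was asserted in \cite[Theorem A]{COS1}. In \cite{COS2} its authors point out that the natural functor is not an equivalence, and they expect that none exists.

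\subsection*{Related work}

When $R$ is an ordinary ring, the equivalences of localizations in Theorem \ref{thmA}(ii) are those of \cite[Theorem A]{COS2}; parts are also due to Pascaleff \cite{Pa} and Tanaka \cite{Tan}. In that case the description of morphisms in Theorem \ref{thmA}(iii) is known as well \cite{COS2,Tan,Or1}. Our contributions are the model structures, Theorems \ref{thmB} and \ref{thmC}, and a proof of the comparison which works over dg rings. Joyce \cite[Section 4.10]{Jo} remarks that the literature treats $\ACat$ as if it were a model category whose cofibrant objects are the h-projective ones with split units. Theorem \ref{thmA} justifies this practice.

The closest earlier results are those of Chen and Ornaghi \cite{CO}. They use the same fibrations and construct pullbacks along them in the non-unital and strictly unital cases. They also suggest that plain surjectivity should be the right condition; for model structures, Theorem \ref{thmC}(i) rules this out. Ornaghi constructed semi-free resolutions, which lift $A_\infty$ functors up to $\approx$ \cite{Or1}, and a model structure on $A_\infty$ categories with \emph{strict} functors \cite{Or2}.

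We pass from strict to arbitrary functors by changes of coordinates on the bar construction, a device from \cite[Section 1.3.3]{LH}. The combination of split surjections with quasi-isomorphisms follows Cole's mixed model structures \cite{Co}. Making units strict by adjoining new ones and inverting the old ones is an idea from \cite{Tan}.

\subsection*{Plan of the paper}

Section \ref{s1} treats units, pullbacks and path objects. The model structures are built in Section \ref{s2} and compared in Section \ref{s3}, which completes the proof of Theorem \ref{thmA}. Theorems \ref{thmB} and \ref{thmC} are proved in Sections \ref{s4} and \ref{s5}.

\subsection*{Notation and conventions}

Our $A_\infty$ categories are small, and localizations are formed in a larger universe. \emph{Modules} are dg $R$-modules, and $\otimes$ and $\Hom$ are taken over $R$. A \emph{graded map} is $R$-linear but need not commute with the differentials. The word \emph{split} always refers to graded maps. A module $M$ is \emph{h-projective} if $\Hom(M,-)$ preserves acyclic modules. We use the following standard facts.
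\begin{enumerate}
\item[(M1)] If a morphism of split exact sequences is a quasi-isomorphism (resp.\ a homotopy equivalence) on two terms, it is so on the third.
\item[(M2)] The h-projective modules are closed under shifts, sums, tensor products, homotopy retracts and cokernels of split injections. A union of a chain $0\subset M_0\subset M_1\subset\cdots$ of split injections with h-projective quotients is h-projective.
\item[(M3)] Suppose the differential of $M=\prod_{n\ge0}M_n$ is $d_0$ plus terms raising $n$. If all $(M_n,d_0)$ are acyclic (resp.\ contractible), so is $M$.
\end{enumerate}
In (M3) the acyclic case is successive approximation. In the other case, if $h$ contracts $d_0$, then $[d,h]$ is a null-homotopic automorphism of $M$.

\section{Preliminaries on units, pullbacks and path objects}\label{s1}

The aim of this section is to show that the categories in $(*)$ are categories of fibrant objects. From now on $\K$ denotes one of them, and $\ACatn$ is the category of non-unital $A_\infty$ categories and functors.

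\subsection{Formal morphisms and units}

For a quiver $\cA$ of modules, let $\mathrm{B}\cA=\bigoplus_{n\ge1}\cA[1]^{\otimes n}$ be its tensor cocategory. It is spanned by composable \emph{words}. A non-unital $A_\infty$ structure on $\cA$ is a coderivation $d$ of $\mathrm{B}\cA$ of degree $1$ and square zero, whose component $m^1$ is the given differential and whose components $m^n\colon\cA[1]^{\otimes n}\to\cA[1]$, for $n>1$, are $R$-linear. We often omit the shifts.

A \emph{formal morphism} $\varphi\colon\cA\to\cB$ is a morphism of graded cocategories $\mathrm{B}\cA\to\mathrm{B}\cB$. It consists of a map on objects and arbitrary graded maps $\varphi^n\colon\cA[1]^{\otimes n}\to\cB[1]$ of degree $0$. It is \emph{strict} if $\varphi^n=0$ for $n>1$. It has an inverse if $\varphi^1$ and the map on objects are bijective. It is an $A_\infty$ functor if its \emph{defect} $\delta_\varphi=d\varphi-\varphi d$ vanishes. The defect is an $R$-linear coderivation with components
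\begin{equation}\label{defect}
\delta_\varphi^n=\sum m^r(\varphi^{n_1}\otimes\cdots\otimes\varphi^{n_r})-\sum\varphi^{a+1+b}(\id^{\otimes a}\otimes m^k\otimes\id^{\otimes b}),
\end{equation}
and $\delta_{\psi\varphi}=\delta_\psi\varphi+\psi\delta_\varphi$. We need two observations.
\begin{enumerate}
\item[(D1)] If a coderivation $\delta$ has $\delta^k=0$ for $k<n$, then $(\psi\delta)^n=\psi^1\delta^n$. So $\psi\delta=0$ implies $\delta=0$ when $\psi^1$ is injective.
\item[(D2)] If $\delta_\varphi^k=0$ for $k<n$, then $\delta^n_\varphi$ is a closed map, because $d\delta_\varphi+\delta_\varphi d=0$. Adding $h$ to $\varphi^n$ adds $[m^1,h]$ to $\delta_\varphi^n$ and does not change the lower components.
\end{enumerate}

Degree $0$ endomorphisms $1_X$ are \emph{strict units} if they are two-sided units for $m^2$ and every other $m^n$ vanishes on the words containing one of them. The units are \emph{split} if all maps $R\to\cA(X,X)$, $r\mapsto r1_X$, are split injections. We write $\overline{\cA}$ for the quotient quiver by the submodules $R\,1_X$, and $\cA^+$ for the result of adjoining new strict units. A formal morphism is \emph{normalized} if $\varphi^1(1_X)=1_{\varphi X}$ and $\varphi^n$, for $n>1$, vanishes on the words containing some $1_X$. Composites and inverses of normalized morphisms are normalized. The morphisms of $\ACat$ are the normalized $A_\infty$ functors.

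\begin{lem}\label{units}
Let $\cA\in\ACatn$ have distinguished degree $0$ endomorphisms $1_X$, let $\cB\in\ACat$, and let $\varphi\colon\cA\to\cB$ be a normalized formal morphism.
\begin{enumerate}
\item[(i)] If the $1_X$ are strict units, every $\delta_\varphi^n$ vanishes on the words containing one of them.
\item[(ii)] If $\delta_\varphi=0$ and $\varphi^1$ is injective, then the $1_X$ are strict units.
\end{enumerate}
\end{lem}

\begin{proof}
Let $w$ be a word of length $n$ containing $1_X$, and let $\mu(w)$ be the value of $m^n(w)$ prescribed by the unit axioms. Assume that these axioms hold in $\cA$ in lengths less than $n$. We claim that
\[
\delta^n_\varphi(w)=\varphi^1\bigl(\mu(w)-m^n(w)\bigr).
\]
This is immediate for $n\le2$. For $n>2$, let $w'$ be $w$ with the letter $1_X$ removed. Apart from $\varphi^1m^n(w)$, only two terms of \eqref{defect} can be non-zero. If $1_X$ is an interior letter, they come from multiplying it with its two neighbours. If it is at an end, they come from multiplying it with its neighbour, and from multiplying its image with $\varphi^{n-1}(w')$. In both cases they are $\varphi^{n-1}(w')$ with opposite signs. The claim gives (i), and it gives (ii) by induction.
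\end{proof}

An object of $\ACatn$ is \emph{cohomologically unital} (resp.\ \emph{unital}) if every $X$ has a closed degree $0$ endomorphism $e_X$ such that the maps $m^2(e_X,-)$ and $m^2(-,e_X)$ induce the identity on cohomology (resp.\ are homotopic to the identity). In both $\ACatc$ and $\ACatu$ the morphisms are the \emph{unital functors}, those preserving the classes $[e_X]$.

We call a closed degree $0$ morphism $u$ of a non-unital $A_\infty$ category \emph{invertible} (resp.\ \emph{strongly invertible}) if all maps $m^2(u,-)$ and $m^2(-,u)$ are quasi-isomorphisms (resp.\ homotopy equivalences). If $\cA\in\ACatc$, then $u$ is invertible exactly when $[u]$ is an isomorphism in $H^0(\cA)$. If $\cA\in\ACatu$, such a $u$ is strongly invertible.

\begin{lem}\label{invertible}
If every object of $\cA\in\ACatn$ is the source of an invertible (resp.\ strongly invertible) morphism, then $\cA$ is cohomologically unital (resp.\ unital). A functor between objects of $\ACatc$ is unital if every object is the source of an invertible morphism with invertible image.
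\end{lem}

\begin{proof}
If $u\colon X\to Y$ is invertible, choose $e$ with $[u][e]=[u]$. The operators $\lambda$ and $\rho$ of left and right multiplication satisfy $\lambda_u\lambda_e\simeq\lambda_u$ and $\rho_e\rho_u\simeq\rho_u$. Cancelling $\lambda_u$ and $\rho_u$, on cohomology or up to homotopy, shows that $e$ is a unit. For the second claim, apply the functor to $[u][e]=[u]$ and cancel.
\end{proof}

\subsection{Pullbacks and changes of coordinates}

\begin{definition}
A morphism $F$ of $\ACatn$ is \emph{split surjective} if all maps $F^1$ are split surjections. It is \emph{split injective} if it is injective on objects and all maps $F^1$ are split injections. It is a \emph{trivial fibration} if it is split surjective, surjective on objects, and the kernels of $F^1$ are acyclic.
\end{definition}

In $\K$, the trivial fibrations are precisely the fibrations which are quasi-equivalences. If $p\colon\cP\to\cQ$ is a trivial fibration in $\ACatn$ and $\cQ\in\ACatc$, then $\cP$ and $p$ lie in $\ACatc$, and a functor $F$ into $\cP$ is unital as soon as $pF$ is. If $p$ is a fibration, every invertible morphism with source $px$ is the image of an invertible morphism with source $x$: one lifts its class and corrects by a boundary.

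Products in $\K$ are computed on objects and on modules of morphisms. The terminal object $\mathbf{0}$ has one object and no non-zero morphisms. Coproducts are disjoint unions.

The non-unital and strictly unital cases of the next result are due, over a ring, to Chen and Ornaghi \cite{CO}.

\begin{prop}\label{pullback}
Let $p\colon\cP\to\cQ$ and $v\colon\cC\to\cQ$ be morphisms of $\ACatn$, with $p$ split surjective. The pullback $\cP'$ exists. Its objects and modules of morphisms are the corresponding fibre products, and the projection $q\colon\cP'\to\cC$ can be chosen strict. If $p$ and $v$ lie in $\K$, this is a pullback in $\K$. If $p$ is a fibration or a trivial fibration, so is $q$.
\end{prop}

\begin{proof}
Choose graded retractions $\kappa\colon\cP(x,y)\to K(x,y):=\ker p^1$. We have $(p\varphi)^n=p^1\varphi^n$ up to terms involving lower components of $\varphi$. So a formal morphism $\varphi$ into $\cP$, with a given map on objects, can be prescribed freely and uniquely by $p\varphi$ and the maps $\kappa\varphi^n$.

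Let $\cP'$ have as objects the pairs $(c,x)$ with $vc=px$, and as morphisms $\cC(c,c')\oplus K(x,x')$. Let $q$ be the strict projection to $\cC$, and $\pi$ the projection to $K$. Define $w\colon\cP'\to\cP$ by
\[
pw=vq,\qquad\kappa w^1=\pi,\qquad\kappa w^n=0\quad(n>1).
\]
Then $\kappa(wg)^n=\pi g^n$ for every formal morphism $g$ into $\cP'$, so $\cP'$ is a pullback for formal morphisms. The map $(q^1,w^1)$ identifies its morphisms with the fibre products of modules.

Define the operations of $\cP'$ by $q^1m^n=(dq)^n$ and $\pi m^n=\kappa(dw)^n$. Then $\delta_q=0$, $\kappa\delta_w^n=0$ and $p\delta_w=\delta_{vq}=0$. Hence $\delta_w=0$, by (D1) and induction. Applying (D1) to $(q,w)\colon\cP'\to\cC\times\cP$, we find that $d^2=0$, and that $g$ is an $A_\infty$ functor whenever $qg$ and $wg$ are. So $\cP'$ is a pullback in $\ACatn$. The claim on trivial fibrations is clear.

If $p$ and $v$ are strict, so is $w$, and we obtain the usual fibre product. This settles $\K=\dgCat$. If $\K=\ACat$, set $1_{(c,x)}=(1_c,1_x)$. The equations defining $w$ show inductively that it is normalized, so $\cP'$ is strictly unital by Lemma \ref{units}(ii). If $qg$ and $wg$ are normalized, so is $g$, as its components are $((qg)^n,\kappa(wg)^n)$.

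Finally let $\K$ be $\ACatc$ or $\ACatu$. For $v=\id$ the functor $w$ is an isomorphism, so we may assume that $p$ is strict. Then $w^2$ vanishes if one argument lies in $\ker q^1$. Consequently $w^1$ identifies multiplication by a closed morphism $u=(f,g)$ on $\ker q^1$ with multiplication by $g$ on $K$. If $f$ and $g$ are invertible, then so is $p^1g$, and two applications of (M1) show that $u$ is invertible, strongly so if $\K=\ACatu$. Every object has such an endomorphism: take $e_c$ and $e_x$, and correct $e_x$ by a boundary. By Lemma \ref{invertible}, the square lies in $\K$ and is a pullback there. If $p$ is a fibration, every invertible $f$ with source $c$ extends to such a pair $(f,g)$ with source $(c,x)$, so $q$ is a fibration.
\end{proof}

\begin{lem}\label{strict}
The following hold in $\ACatn$ and in $\ACat$.
\begin{enumerate}
\item[(i)] A split surjective functor becomes strict after composition with an isomorphism onto its source.
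\item[(ii)] If $j\colon\cA\to\cB$ is split injective, there is an isomorphism $\varphi\colon\cB'\to\cB$ such that $\varphi^{-1}j$ is strict. If moreover $q\colon\cB\to\cC$ and $qj$ are strict, then so is $q\varphi$.
\end{enumerate}
\end{lem}

\begin{proof}
Part (i) is the case $v=\id$ of Proposition \ref{pullback}. For (ii), choose graded retractions $r$ of $j^1$. Let $\varphi$ be the formal automorphism of $\cB$ which is the identity on objects, with $\varphi^1=\id$ and $\varphi^n=j^nr^{\otimes n}$ for $n>1$. We set these higher components equal to zero on words passing through an object outside the image of $j$. Then $j$ is the composite of $\varphi$ with the strict formal morphism $j^1$. Let $\cB'$ be $\cB$ with the coderivation $\varphi^{-1}d\varphi$.

In the strictly unital case $r$ preserves units, so $\varphi$ is normalized and $\cB'\in\ACat$ by Lemma \ref{units}(ii). The last claim follows from $q^1\varphi^n=(qj)^nr^{\otimes n}=0$ for $n>1$.
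\end{proof}

\subsection{Functor categories and path objects}

For $\cA,\cB\in\ACatn$, let $\Fun(\cA,\cB)$ be the $A_\infty$ category of non-unital functors. A morphism $\theta\colon F\to G$ in it is a family of graded maps $\theta^n\colon\cA[1]^{\otimes n}\to\cB(F-,G-)$ for $n\ge0$. Its \emph{components} are the elements $\theta^0_X$, and it is a \emph{natural transformation} if it is closed of degree $0$. The construction is functorial in both variables. Precomposition is strict, and so is postcomposition with a strict functor. There is a bijection
\begin{equation}\label{exp}
\ACatn(\cC,\Fun(\cA,\cB))\cong\ACatn(\cA,\Fun(\cC,\cB)),
\end{equation}
natural in all variables, as both sides are the set of $A_\infty$ bifunctors from $\cA,\cC$ to $\cB$. These facts are proved over a ring in \cite[Chapter 8]{BLM}. They follow over $R$ from the case of $\mathbb{Z}$, since all formulas preserve $R$-multilinearity.

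For $\K=\ACatu$ or $\ACatc$, let $\Fun_\K(\cA,\cB)$ be the full subcategory of unital functors. For $\K=\ACat$, let it consist of the strictly unital functors and of those $\theta$ which vanish on the words containing a unit; this category is strictly unital. The analogue of \eqref{exp} holds for $\ACat$ and $\Fun_{\ACat}$. Indeed, both sides consist of the bifunctors whose two linear components preserve units and whose other components vanish on the words containing a unit.

Let $\cO\in\ACatn$ have one object and no non-zero morphisms. For a module $M$, let $\cT(M)\in\ACatn$ have objects $0,1$, with $\cT(M)(0,1)=M$ and all other modules zero. Set $\Mor(\cB)=\Fun(\cT(R),\cB)$. Its objects are the closed degree $0$ morphisms $f\colon X\to Y$ of $\cB$. The morphisms from $f$ to $f'\colon X'\to Y'$ are the triples
\[
(a,b,h)\in\cB(X,X')\oplus\cB(Y,Y')\oplus\cB(X,Y')[-1].
\]
They form the shifted cone of $(a,b)\mapsto m^2(f',a)-m^2(b,f)$. Taking source and target gives strict functors $s,t\colon\Mor(\cB)\to\cB$.

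Let $\Iso(\cB)$ be the full subcategory of invertible morphisms. On it, the kernels of $s^1$ and $t^1$ are shifted cones of multiplications by invertible morphisms. So for $\cB\in\ACatc$ the functors $s,t\colon\Iso(\cB)\to\cB$ are trivial fibrations, and their kernels are contractible if $\cB$ is unital. By \eqref{exp}, a functor $\cA\to\Iso(\cB)$ is a natural transformation with invertible components.

\begin{prop}\label{cfo}
The category $\K$ is a category of fibrant objects in the sense of \cite{Br}. The inclusions $(*)$ are exact: they preserve the terminal object, fibrations, trivial fibrations and pullbacks of fibrations.
\end{prop}

\begin{proof}
After Proposition \ref{pullback}, only path objects remain to be constructed. If $\K$ is $\dgCat$ or $\ACat$, set $\Path(\cB)=\Iso(\cB)$, which lies in $\K$. Otherwise let $\Path(\cB)\subset\Mor(\cB^+)$ have as objects the invertible morphisms of $\cB$ and the new units $1_X$, and as morphisms the triples with entries in $\cB$. As above, $s,t\colon\Path(\cB)\to\cB$ are trivial fibrations. If $\cB$ is unital, their kernels are contractible, so $\Path(\cB)$ is unital by (M1) and Lemma \ref{invertible}.

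In all cases, $X\mapsto1_X$ and $a\mapsto(a,a,0)$ define a strict functor which is a section of both $s$ and $t$. The functor $(s,t)\colon\Path(\cB)\to\cB\times\cB$ is split surjective. Given an object $f$ and invertible morphisms $a,b$ out of its source and target, choose $f'$ in $\cB$ with $[f'][a]=[m^2(b,f)]$. Then $f'$ is invertible, and $(a,b,h)$ is closed for some $h$. This triple is invertible because $a$ is. So $(s,t)$ is a fibration.
\end{proof}

The proof also shows that $\Iso(\cB)\to\cB\times\cB$ is a fibration in $\K$, and that $\Iso(\cB)\to\Path(\cB)$ is a quasi-equivalence. By Brown's factorization lemma \cite{Br}, every morphism of $\K$ is a section of a trivial fibration followed by a fibration.

\section{Construction of the model structures}\label{s2}

In $\K$ or in $\ACatn$, a \emph{cofibration} is a morphism with the left lifting property with respect to all trivial fibrations of that category. Our main task is to produce enough of them.

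\subsection{Cell extensions}

Let $\N$ be $\ACatn$, $\ACat$ or $\dgCat$. For a fixed set of objects, the objects and strict morphisms of $\N$ are the algebras over a dg operad. Hence one can freely adjoin morphisms, and doing so commutes with forgetting the differentials.

\begin{definition}
A \emph{cell extension} in $\N$ is a strict functor $\cA\to\cC=\varinjlim\cC_n$ of the following form. The category $\cC_0$ is obtained from $\cA$ by a disjoint union with copies of $\cO$ (of $\cO^+$ if $\N\neq\ACatn$), followed by the free adjunction of a quiver $N$ of contractible modules. The category $\cC_{n+1}$ is obtained from $\cC_n$ by freely adjoining a set of morphisms $y$, whose differentials are prescribed closed morphisms of $\cC_n$. If $\cA=\emptyset$, we call $\cC$ a \emph{cell complex}.
\end{definition}

\begin{prop}\label{cells}
Cell extensions are split injective cofibrations in $\N$. Every morphism of $\N$ is a cell extension followed by a trivial fibration.
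\end{prop}

\begin{proof}
Let $i\colon\cA\to\cC$ be a cell extension. Forgetting the differentials and sending all new generators to zero gives graded retractions of $i^1$. So $i$ is split injective.

By Proposition \ref{pullback}, a lifting problem for $i$ reduces to the following: given a strict trivial fibration $q\colon\cP\to\cC$ and $u\colon\cA\to\cP$ with $qu=i$, extend $u$ to a section $\sigma$ of $q$. Now $u$ is split injective, because $i$ is. By Lemma \ref{strict}(ii) we may assume that $u$ and $q$ are \emph{both} strict. We then define a strict section on the generators. New objects can be lifted. If $h$ contracts $N$, the inclusion of $N$ is lifted by $[m^1,\tau h]$, where $\tau$ is a graded section of $q^1$. For a generator $y$, choose a preimage $y'$. The element $\sigma(m^1y)-m^1y'$ is closed and lies in $\ker q^1$, so it equals $m^1k$ with $k\in\ker q^1$. Set $\sigma(y)=y'+k$.

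Next let $F\colon\cA\to\cB$ be strict. Add to $\cA$ one object over each object of $\cB$. For $X,Y$ lying over $X',Y'$, put $N(X,Y)=\Cone(\id_{\cB(X',Y')})[-1]$, with its split surjection onto $\cB(X',Y')$. This gives $\cC_0\to\cB$. To pass from $\cC_n$ to $\cC_{n+1}$, adjoin for each closed homogeneous $z$ in the kernel a generator $y$ with $m^1y=z$, and send it to zero. Then $\cC\to\cB$ is a strict trivial fibration.

Finally let $F$ be arbitrary. Let $\Lambda=R\oplus R\xi$ be the contractible dg algebra with $\xi^2=0$ and $d\xi=1$, and set $\cE=(\cA\otimes\Lambda)\sqcup\mathbf{0}$. Then $F$ is the composite of a split injective functor $\cA\to\cB\times\cE$ and the trivial fibration $\cB\times\cE\to\cB$. By Lemma \ref{strict}(ii) the first is isomorphic to a strict functor, which we factor as above.
\end{proof}

We call an $A_\infty$ category \emph{h-projective} if its modules of morphisms are.

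\begin{lem}\label{complex}
Let $\cC$ be a cell complex in $\ACatn$ (resp.\ $\ACat$), and let $\cC\to\cC^{\mathrm{dg}}$ be the universal strict functor to a non-unital (resp.\ strictly unital) dg category. Then $\cC$ and $\cC^{\mathrm{dg}}$ are h-projective, and the functor is a quasi-isomorphism on morphisms. In the strictly unital case the units of $\cC$ are split.
\end{lem}

\begin{proof}
Give $N$ weight $1$ and the units weight $0$. Inductively, give each generator $y$ a positive integer weight larger than those of the finitely many monomials in $m^1y$. This defines split increasing filtrations of $\cC$ and $\cC^{\mathrm{dg}}$ by submodules. Let $V$ be the direct sum of $N$ and of the free modules $Ry$, with $y$ now closed. Apart from the summands $R\,1_X$, the associated graded map is
\[
\bigoplus_{n\geq1}\mathcal{A}(n)\otimes_{\mathbb{Z}}V^{\otimes n}\longrightarrow\bigoplus_{n\ge1}V^{\otimes n},
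\]
where $\mathcal{A}$ is the non-symmetric $A_\infty$ operad. Each $\mathcal{A}(n)$ is the cellular chain complex of an associahedron \cite[Section 9.2]{LV}, so this map is a homotopy equivalence. As $V$ is h-projective, we conclude by (M2).
\end{proof}

\begin{lem}\label{obstruction}
Let $i\colon\cA\to\cB$ be split injective and $p$ a trivial fibration. Then $i$ has the left lifting property with respect to $p$ in each of the following cases:
\begin{enumerate}
\item[(a)] in $\ACatn$, if $\cA$ and $\cB$ are h-projective;
\item[(b)] in $\ACat$, if $\cA$ and $\cB$ are h-projective with split units;
\item[(c)] in $\ACatn$, if the kernels of $p^1$ are contractible.
\end{enumerate}
\end{lem}

\begin{proof}
Make $i$ strict, pull back $p$, and apply Lemma \ref{strict}(ii). We must then extend a strict $u\colon\cA\to\cP$ to a section of a strict trivial fibration $q\colon\cP\to\cB$, where $qu=i$. Let $L_n\subset\cB^{\otimes n}$ be spanned by the words in $\cA$ and, in case (b), by the words containing a unit. The quotient is $\cB^{\otimes n}/\cA^{\otimes n}$, or $\overline{\cB}{}^{\otimes n}/\overline{\cA}{}^{\otimes n}$ in case (b). It is h-projective in cases (a) and (b). So $\Hom(\cB^{\otimes n}/L_n,\ker q^1)$ is acyclic in all cases.

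Since $L_1$ is a graded summand of $\cB$, there is a strict formal morphism $\sigma$ with $q\sigma=\id$ and $\sigma i=u$, normalized in case (b). For any formal morphism with these properties, $\delta_\sigma^n$ takes values in $\ker q^1$ and vanishes on $L_n$; in case (b) we use Lemma \ref{units}(i). Suppose $\delta_\sigma^k=0$ for $k<n$. By (D2), $\delta^n_\sigma=[m^1,h]$ for some $h\colon\cB^{\otimes n}/L_n\to\ker q^1$. Subtracting $h$ from $\sigma^n$ kills $\delta_\sigma^n$ and preserves the properties above. Induction on $n$ yields the section.
\end{proof}

\subsection{Units in cell extensions}

Proposition \ref{cells} provides factorizations in $\ACatc$. In $\ACatu$ we must still prove that the middle term is unital. We first need two results on functor categories. The unital case of the first one goes back to Lyubashenko \cite{Ly}.

\begin{lem}\label{objectwise}
Let $\cA\in\ACatn$. If $\cB$ is unital, so is $\Fun(\cA,\cB)$. If $\cA$ is h-projective and $\cB$ is cohomologically unital, then $\Fun(\cA,\cB)$ is cohomologically unital. In both cases, and also in $\Fun_{\ACat}(\cA,\cB)$ for $\cA,\cB\in\ACat$, a natural transformation is invertible if and only if its components are.
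\end{lem}

\begin{proof}
Let $\theta$ have invertible components. Filter the modules of morphisms by the length of words. The graded pieces are products of modules $\Hom(\cA^{\otimes n},\cB(-,-))$, with $\overline{\cA}$ in place of $\cA$ in the strictly unital case. On them, multiplication by $\theta$ is induced by multiplication by $\theta^0$. By (M3), applied to the cone, $\theta$ is invertible, and strongly so if $\cB$ is unital.

By Lemma \ref{obstruction}(c) or (a), every functor $\cA\to\cB$ lifts along $s\colon\Iso(\cB)\to\cB$. It is thus the source of such a $\theta$. By Lemma \ref{invertible}, $\Fun(\cA,\cB)$ has units of the required kind and the evaluation functors are unital. The latter is obvious for $\Fun_{\ACat}(\cA,\cB)$. So invertible transformations have invertible components.
\end{proof}

Let $i\colon\cA\to\cB$ be split injective and $p\colon\cP\to\cQ$ split surjective, in $\ACatn$ or in $\ACat$. Write
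\[
\langle i,p\rangle\colon\Fun(\cB,\cP)\to\Fun(\cA,\cP)\times_{\Fun(\cA,\cQ)}\Fun(\cB,\cQ),
\]
using $\Fun_{\ACat}$ in the second case. By Lemma \ref{strict} we may take $i$ and $p$ strict. The splittings then show that the pullback exists and that $\langle i,p\rangle$ is split surjective. Its kernels consist of the $\theta$ which vanish on $\cA$ and take values in $\ker p^1$. If $j$ is also split injective, \eqref{exp} gives
\begin{equation}\label{transpose}
j\text{ lifts against }\langle i,p\rangle\iff i\text{ lifts against }\langle j,p\rangle.
\end{equation}
More precisely, it gives bijections between the lifting problems and between their solutions.

Let $J$ be the set of cell extensions $\emptyset\to\cO$ and $\cT(R[n])\to\cT(\Cone(\id_{R[n]}))$, for $n\in\mathbb{Z}$, with units adjoined in the case of $\ACat$. A split surjective functor is a trivial fibration if and only if it has the right lifting property with respect to $J$.

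\begin{lem}\label{corner}
In $\ACatn$ or $\ACat$, if $i$ is a cofibration and $p$ a trivial fibration, then $\langle i,p\rangle$ is a trivial fibration.
\end{lem}

\begin{proof}
By Proposition \ref{cells}, $i$ is a retract of a cell extension, hence split injective. For $j\in J$, the functor $\langle j,p\rangle$ is surjective on objects, because $j$ lifts against $p$. Its kernels are shifts of kernels of $p^1$. So it is a trivial fibration, and \eqref{transpose} applies.
\end{proof}

\begin{prop}\label{unital}
Let $i\colon\cA\to\cC$ be a cell extension in $\ACatn$. If $\cA$ is unital and $\cC$ is cohomologically unital, then $\cC$ is unital.
\end{prop}

\begin{proof}
By a $\cC$-module we mean a non-unital functor from $\cC$ to the dg category of modules. These form a dg category with cones, whose morphisms we denote by $\Hom_\cC$. For $X\in\cC$ there is an objectwise split exact sequence of $\cC$-modules
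\begin{equation}\label{seq}
0\to\cC(X,-)\to\cC^+(X,-)\to R_X\to0,
\end{equation}
where $R_X$ has value $R$ at $X$, value zero elsewhere, and trivial action. Let $M$ be a $\cC$-module with acyclic values. We claim that $\Hom_\cC(\cC(X,-),M)$ is acyclic.

First, evaluation at $1_X$ is a quasi-isomorphism $\Hom_\cC(\cC^+(X,-),M)\to M(X)$. This is the Yoneda lemma: if we filter the kernel by the number of letters from $\cC$, each graded piece is the cone of an isomorphism, and (M3) applies. By \eqref{seq}, it remains to show that $\Hom_\cC(R_X,M)$ is acyclic.

Let $\cD$ be the dg category with two objects $R_X(Y)$ and $M(Y)$ for each $Y\in\cC$. Its morphisms are the usual ones, except that we keep only the zero morphism from an object of the second kind to one of the first. The morphisms from the first kind to the second form an acyclic ideal, so the quotient functor $p$ by this ideal is a trivial fibration. We view $R_X$ and $M$ as functors $\cC\to\cD$. Lemma \ref{corner} then says that the restriction
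\[
\Hom_\cC(R_X,M)\to\Hom_\cA(R_X,M)
\]
is a quasi-isomorphism.

If $X\notin\cA$, the target is zero. If $X\in\cA$, right multiplication by a unit of $X$ in $\cA$ is a natural transformation $\cA^+(X,-)\to\cA(X,-)$. Its restriction to $\cA(X,-)$ is invertible by Lemma \ref{objectwise}, as $\cA$ is unital. So $\cA(X,-)$ is a homotopy retract of $\cA^+(X,-)$, and $\Hom_\cA(-,M)$ is acyclic on both. By \eqref{seq} for $\cA$, it is acyclic on $R_X$. This proves the claim.

Now let $M$ be the cone of right multiplication by a cohomological unit $e_X$ on $\cC(X,-)$. Its values are acyclic, so $\Hom_\cC(M,M)$ is acyclic by the claim. Hence every $M(Y)$ is contractible, and the maps $m^2(-,e_X)$ are homotopy equivalences. The same argument for the opposite categories deals with $m^2(e_X,-)$. We conclude by Lemma \ref{invertible}.
\end{proof}

\subsection{Verification of the axioms}

\begin{thm}\label{model}
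The quasi-equivalences, fibrations and cofibrations form a model structure without limits on $\K$. If $\K\ne\dgCat$, the cofibrant objects and the cofibrations with cofibrant source are those described in Theorem \ref{thmA}(iii).
\end{thm}

\begin{proof}
The two-out-of-three and retract axioms are clear, and the required limits exist by Proposition \ref{pullback}. Cofibrations lift against trivial fibrations by definition.

Every morphism of $\K$ is a cofibration followed by a trivial fibration. For $\dgCat$ and $\ACat$ this is Proposition \ref{cells}. In the other cases, apply that proposition in $\ACatn$. The factorization lies in $\ACatc$, and in $\ACatu$ if the given morphism does, by Proposition \ref{unital}. The cell extension is a cofibration in $\K$, as lifts along trivial fibrations are automatically unital.

For the second factorization, write a morphism as a quasi-equivalence followed by a fibration, and factor the quasi-equivalence as above.

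Let $i\colon\cA\to\cB$ be a cofibration and a quasi-equivalence. After a pullback, a lifting problem against a fibration consists of a fibration $q\colon\cP\to\cB$ and $u\colon\cA\to\cP$ with $qu=i$. Write $u=q'u'$, with $u'$ a quasi-equivalence and $q'$ a fibration. Then $qq'$ is a trivial fibration, so it has a section $\sigma$ with $\sigma i=u'$. The functor $q'\sigma$ solves the problem.

Every cofibration is a retract of a cell extension with the same source. So cofibrations are split injective, and cofibrant objects have the stated properties by Lemma \ref{complex}. The converse statements follow from Lemma \ref{obstruction}(a) and (b).
\end{proof}

\section{Comparison of the localizations}\label{s3}

We now finish the proof of Theorem \ref{thmA}. Note that taking cohomology defines a functor from $\Ho(\K)$ to the category of graded categories and isomorphism classes of functors. So a morphism of $\K$ which is an isomorphism in $\Ho(\K)$ is a quasi-equivalence.

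\subsection{Homotopy classes of functors}

Call $F,G\in\K(\cA,\cB)$ \emph{homotopic} if $(F,G)$ lifts in $\K$ along $\Iso(\cB)\to\cB\times\cB$. Homotopic functors are equal in $\Ho(\K)$, since $\Iso(\cB)\subset\Path(\cB)$. For $\ACatu$ and $\ACatc$ this relation is $\approx$. The next argument is the usual one, and we include it to show that it needs no colimits.

\begin{prop}\label{classes}
If $\cA\in\K$ is cofibrant, then $\Ho(\K)(\cA,\cB)$ is the set of homotopy classes in $\K(\cA,\cB)$.
\end{prop}

\begin{proof}
Suppose that two fibrations $\cZ\to\cQ$ and $\cZ'\to\cQ$ receive quasi-equivalences over $\cQ$ from the same object $\cC$. Factor $\cC\to\cZ\times_\cQ\cZ'$ as a quasi-equivalence followed by a fibration. The middle term maps to $\cZ$ and to $\cZ'$ by trivial fibrations. So a functor $\cA\to\cQ$ lifts to $\cZ$ if and only if it lifts to $\cZ'$.

Hence homotopy can be tested on any path object. Swapping and concatenating path objects shows that it is an equivalence relation. As $\Iso$ is a functor, so is the set $\pi(\cB)$ of homotopy classes. For a trivial fibration $\cP\to\cQ$, the map $\pi(\cP)\to\pi(\cQ)$ is surjective because $\cA$ is cofibrant. It is injective because $\cP\times_\cQ\Path(\cQ)\times_\cQ\cP$ is a path object for $\cP$. By the factorization lemma, $\pi$ inverts all quasi-equivalences and descends to $\Ho(\K)$. By the Yoneda lemma, the class of $\id_\cA$ defines an inverse of $\pi\to\Ho(\K)(\cA,-)$.
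\end{proof}

\subsection{Equivalence with dg categories}

\begin{lem}\label{rectify}
Let $f\colon\cE\to\cA$ be a strict morphism of $\ACatu$, where $\cA\in\dgCat$ and $m^n=0$ in $\cE$ for $n>2$. Then $f$ factors as a quasi-equivalence $\cE\to\cD$ followed by a morphism of $\dgCat$.
\end{lem}

\begin{proof}
Choose units $e_X$ in $\cE$. Let $\cH$ be the dg category obtained from $\cE^+$ by adding the cones $Z_X$ of the $e_X$. As in \cite{Dr}, freely adjoin endomorphisms $\varepsilon_X$ of $Z_X$ with $d\varepsilon_X=\id$, and let $\cD$ be the full subcategory of the result on the objects of $\cE$. The functor $f$ extends to a dg functor from $\cH$ to the pretriangulated hull of $\cA$. The images of the $Z_X$ are contractible, so it extends over the $\varepsilon_X$. By restriction we get $\cD\to\cA$.

It remains to show that $\cE(X,Y)\to\cD(X,Y)$ is a quasi-isomorphism. Filter $\cD(X,Y)$ by the number $n$ of letters $\varepsilon$. The piece $n=0$ is $\cE^+(X,Y)$. For $n>0$ the graded piece is a sum of shifts of modules
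\[
\cH(Z_{X_n},Y)\otimes\cH(Z_{X_{n-1}},Z_{X_n})\otimes\cdots\otimes\cH(X,Z_{X_1}).
\]
Let $\cH_0$ and $\cD_0$ be obtained in the same way from the category with the objects of $\cE$ and only zero morphisms. The maps $\cH(U,V)\to\cH_0(U,V)$ are split surjective. If $U$ or $V$ is a cone, their kernels are contractible, because multiplication by the $e_X$ on $\cE$ is a homotopy equivalence. So $\cD(X,Y)\to\cD_0(X,Y)$ is surjective, and is a homotopy equivalence on each graded piece with $n>0$. The inclusion of $\cE(X,Y)$ in its kernel is therefore a quasi-isomorphism. Finally $\cD_0(X,Y)$ is acyclic, since in $\cH_0$ the object $X$ is a summand of $Z_X=X\oplus X[1]$.
\end{proof}

We use Cisinski's approximation theorem \cite[Section 7.6]{Ci} in the following form. Let $\Phi$ be an exact functor between categories of fibrant objects. Suppose that $\Ho(\Phi)$ reflects isomorphisms, and that every morphism $B\to\Phi(A)$ of the homotopy category is an isomorphism $B\to\Phi(A')$ followed by the image of a morphism $A'\to A$. Then $\Phi$ induces an equivalence of $\infty$-categorical localizations.

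\begin{thm}\label{equivalence}
The inclusion $\dgCat\to\K$ induces an equivalence of $\infty$-categorical localizations.
\end{thm}

\begin{proof}
By Proposition \ref{classes}, every morphism in either homotopy category is represented by a functor, up to an isomorphism of its source. The first condition then follows from the remark opening this section.

For the second, let $F\colon\cB\to\cA$ be in $\K$, with $\cA\in\dgCat$. We may replace $\cB$ by quasi-equivalent objects over $\cA$. So we can assume that $F$ is a fibration, and then that it is strict, by Lemma \ref{strict}(i). The proof of Proposition \ref{cells} gives a strict trivial fibration $\cC\to\cB$ from a cell complex, taken in $\ACatn$ if $\K$ is $\ACatu$ or $\ACatc$. The strict composite $\cC\to\cA$ factors through $\cC\to\cC^{\mathrm{dg}}$, which is a quasi-equivalence by Lemma \ref{complex}. If $\K=\ACat$, we are done. Otherwise $\cC$ and $\cC^{\mathrm{dg}}$ are h-projective and cohomologically unital, hence unital by Lemma \ref{invertible}. We conclude by applying Lemma \ref{rectify} to $\cC^{\mathrm{dg}}\to\cA$.
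\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA}]
Part (i) and the descriptions of cofibrations in (iii) are Theorem \ref{model}. The first assertion of (ii) follows from Proposition \ref{cfo} and Theorem \ref{equivalence}.

The last formula of (iii) is Proposition \ref{classes} for $\ACatu$ and $\ACatc$. In $\ACat$, homotopic functors satisfy $F\approx G$. Conversely, for any source, $F\approx G$ implies $F=G$ in $\Ho(\ACatc)$, hence in $\Ho(\ACat)$. So the formula holds for $\ACat$ too.

The inclusion $\dgCat\to\ACat$ has a left adjoint $U$. As in \cite[Section 2.1]{COS1}, $U\cA$ is the quotient of the unital cobar construction of $\mathrm{B}\cA$ by the relations which make the canonical functor from $\cA$ normalized. The right adjoint preserves fibrations and quasi-equivalences. Let $\cA$ be cofibrant, so that $U\cA$ is cofibrant too. For $\cB\in\dgCat$, the adjunction bijection respects homotopy, since $\Iso(\cB)$ is the same on both sides. So $\Ho(\dgCat)(U\cA,\cB)\cong\Ho(\ACat)(\cA,\cB)$. By Theorem \ref{equivalence} and the Yoneda lemma, $\cA\to U\cA$ is a quasi-equivalence. Thus $U\cA\to\cB$ is a quasi-equivalence if and only if its adjoint is, and we have a Quillen equivalence.
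\end{proof}

\section{Compatibility with the categories of $A_\infty$ functors}\label{s4}

Here we deduce Theorem \ref{thmB} from the symmetry \eqref{transpose}. If $\K=\ACat$, we set $\N=\ACat$ and form $\langle i,p\rangle$ with $\Fun_{\ACat}$. Otherwise we set $\N=\ACatn$ and use all non-unital functors.

\begin{lem}\label{isofibration}
Let $i\colon\cA\to\cB$ be a cofibration in $\N$ and $p\colon\cP\to\cQ$ a fibration in $\K$. If $\K=\ACatc$, assume that $\cA$ and $\cB$ are h-projective. Then $\langle i,p\rangle$ is a fibration in $\K$.
\end{lem}

\begin{proof}
By Lemmas \ref{objectwise} and \ref{invertible}, the four functor categories and the functors between them lie in $\K$. So does $\langle i,p\rangle$, by Proposition \ref{pullback}. It is split surjective, so we only have to lift invertible morphisms.

Let $k\colon\cO\to\cT(R)$ be the inclusion of the object $0$, with units adjoined if $\N=\ACat$. The split surjective functor $\langle k,p\rangle$ restricts on full subcategories to
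\[
p'\colon\Iso(\cP)\to\cP\times_\cQ\Iso(\cQ).
\]
Both sides map to $\cP$ by trivial fibrations, and $p'$ is surjective on objects because $p$ is a fibration. Hence $p'$ is a trivial fibration.

An object $F$ of the source of $\langle i,p\rangle$ and an invertible morphism out of its image form a lifting problem for $k$ against $\langle i,p\rangle$. By Lemma \ref{objectwise}, the transposed problem for $i$ against $\langle k,p\rangle$ lands in the source and target of $p'$. It therefore has a solution $\cB\to\Iso(\cP)$. This is a natural transformation out of $F$ which lifts the given morphism, and it is invertible by Lemma \ref{objectwise}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}]
Being a retract of a cell extension, $i$ is a cofibration in $\N$. So $\langle i,p\rangle$ is a fibration by Lemma \ref{isofibration}. The functor $\Theta$ in the statement is $\langle i,p\rangle$ if $\K=\ACat$. Otherwise it is the restriction of $\langle i,p\rangle$ to the full subcategories of unital functors. As a functor isomorphic to a unital one is unital, $\Theta$ is a fibration.

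Let $j\in J$. By Lemma \ref{isofibration}, $\langle j,p\rangle$ is a fibration in $\K$, and by Lemma \ref{corner} it is trivial if $p$ is. If $i$ or $p$ is a quasi-equivalence, Theorem \ref{model} shows that $i$ lifts against $\langle j,p\rangle$ in $\K$. By Lemmas \ref{objectwise} and \ref{invertible}, a functor into one of the functor categories involved is unital if and only if all its evaluations are. So transposition identifies these lifting problems and their solutions with those for $j$ against $\Theta$. Hence $\Theta$ is a trivial fibration.
\end{proof}

\section{Optimality}\label{s5}

In this last section we prove Theorem \ref{thmC}. Thus $R$ is a non-zero commutative ring and $\K\ne\dgCat$.

\subsection{Fibrations and pushouts}

For every object $x$ of $\cP\in\K$ there is a morphism $\cO^+\to\cP$ in $\K$ with image $x$. Indeed, by Theorem \ref{equivalence} the full subcategory on $x$ is isomorphic in $\Ho(\K)$ to a non-empty dg category, and $\cO^+$ is cofibrant.

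Let $N$ be a contractible module. Let $\cW$ be the dg category with objects $0,1,2$ and endomorphism rings $R$, with
\[
\cW(0,1)=N,\qquad\cW(1,2)=Rc,
\]
and with no other non-zero morphisms. Here $c$ is closed of degree $1$. In particular $\cW(0,2)=0$. Let $\epsilon\colon\cW\to\cI$ be the quotient by $N$ and $c$, so that $\cI$ is a disjoint union of three copies of $\cO^+$.

\begin{lem}\label{perturb}
Let $G_0\in\K(\cW,\cQ)$ factor through $\epsilon$, and let $f\colon N\to\cQ(G_0(0),G_0(2))$ be a chain map. There is $G\in\K(\cW,\cQ)$ with $G^2(c,-)=f$ which agrees with $G_0$ on objects and on all words not going from $0$ to $2$.
\end{lem}

\begin{proof}
Let $h\colon G_0\to G_0$ be the morphism of $\Fun_\K(\cW,\cQ)$ whose only non-zero term $h^2(c,-)$ is a null-homotopy of $f$. Then $\theta=m^1(h)$ is supported on the words from $0$ to $2$. After changing the sign of $h$ if necessary, $\theta^2(c,-)=f$. Set $G^n=G_0^n+\theta^n$, and note that $G_0^2(c,-)=0$. No word contains two disjoint subwords from $0$ to $2$. So \eqref{defect} is linear in $\theta$, and the defect of $G$ is given by $m^1(\theta)=0$. The functor $G$ is unital, and it is normalized if $\K=\ACat$.
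\end{proof}

\begin{proof}[Proof of Theorem \ref{thmC}(i)]
Fix a second model structure on $\K$ with the same weak equivalences, and let $p\colon\cP\to\cQ$ be one of its trivial fibrations. We show that $p$ is a trivial fibration in our sense.

A cofibrant replacement of $\cO^+$ in the second structure is non-empty. Lifting its composites with the functors $\cO^+\to\cQ$ shows that $p$ is surjective on objects.

Given $x,y\in\cP$, choose a split surjective chain map $f\colon N\to\cQ(px,py)$ with $N$ contractible. Choose $u\colon\cI\to\cP$ in $\K$ sending $0,1,2$ to $x,x,y$. Let $G$ be obtained from $G_0=pu\epsilon$ and $f$ by Lemma \ref{perturb}. Let $\cV\subset\cW$ be the subcategory obtained by deleting $c$. In the second structure, factor the inclusion as a cofibration $i\colon\cV\to\cC$ followed by a quasi-equivalence $r\colon\cC\to\cW$. Since $G$ and $G_0$ agree on $\cV$, there is $F\colon\cC\to\cP$ with
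\[
Fi=u\epsilon|_\cV,\qquad pF=Gr.
\]
The module $Rc$ has zero differential, so there is $c'\in\cC(i(1),i(2))$ with $r^1c'=c$. For $n\in N$ we have $F^1i^1n=0$. Using also $\cW(0,2)=0$, we get
\[
p^1F^2(c',i^1n)=(pF)^2(c',i^1n)=(Gr)^2(c',i^1n)=G^2(c,n)=f(n).
\]
So $f$ factors through $p^1\colon\cP(x,y)\to\cQ(px,py)$ by a graded map, and $p^1$ is split surjective.

By the retract argument, our cofibrations are cofibrations of the second structure. The same then holds for trivial cofibrations. Hence the fibrations of the second structure are fibrations in our sense.

Tabuada's fibrations are the dg functors which are surjective on morphisms and induce isofibrations on $H^0$. If $R$ is semisimple, they are fibrations in our sense. Conversely, every surjection $M\to M'$ of ordinary $R$-modules gives a Tabuada fibration $\cT(M)^+\to\cT(M')^+$. If all these are split surjective, $R$ is semisimple.
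\end{proof}

\begin{proof}[Proof of Theorem \ref{thmC}(ii)]
Take $N\neq0$, and let $\cW_{1},\cW_{01},\cW_{12}$ be the full subcategories of $\cW$ on the indicated objects. By Theorem \ref{model}, $\cW_1$ is cofibrant and its inclusions into $\cW_{01}$ and $\cW_{12}$ are cofibrations. Suppose that they have a pushout $\cZ$, with functors $a\colon\cW_{01}\to\cZ$ and $b\colon\cW_{12}\to\cZ$. Let $r\colon\cZ\to\cW$ be induced by the inclusions.

Let $G_0\colon\cW\to\cT(N)^+$ be the dg functor which factors through $\epsilon$ and sends $0,1,2$ to $0,0,1$. Apply Lemma \ref{perturb} with $f=\id_N$. The functors $G$ and $G_0$ agree on $\cW_{01}$ and on $\cW_{12}$, so $Gr=G_0r$. But $(Gr)^2(b^1c,a^1n)=n$, while $(G_0r)^2(b^1c,a^1n)=0$.
\end{proof}

\subsection{Quotients and localizations}

\begin{proof}[Proof of Theorem \ref{thmC}(iii)]
Let $q\colon\cC\to\cA$ be a cofibrant replacement. The hypothesis gives $\sigma\colon\cA\to\cC$ in $\K$ and a natural transformation $\theta\colon q\sigma\to\id_\cA$ with invertible components. These are strongly invertible, since $\cA$ is unital. The term $\theta^1$ is a homotopy between $m^2(\theta^0_Y,q^1\sigma^1(-))$ and $m^2(-,\theta^0_X)$ on $\cA(X,Y)$. So $q^1\sigma^1$ is a homotopy equivalence, and $\cA(X,Y)$ is a homotopy retract of the h-projective module $\cC(\sigma X,\sigma Y)$. If $\K=\ACat$, composing $\sigma^1$ with splittings of the units of $\cC$ splits the units of $\cA$. By Theorem \ref{model}, $\cA$ is cofibrant.
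\end{proof}

\begin{proof}[Proof of Theorem \ref{thmC}(iv)]
We count the \emph{subterminal} objects, those receiving at most one morphism from each object.

Let $\cB$ be subterminal in $\Ho(\dgCat)$ and let $X\in\cB$. The two dg functors $\cT(R)^+\to\cB$ given by the identity and by the zero endomorphism of $X$ are equal in $\Ho(\dgCat)$. They thus induce isomorphic functors on $H^0$, so $X$ is a zero object of $H^0(\cB)$. Hence $\cB$ is empty or quasi-equivalent to $\mathbf{0}$. There are at most two subterminal objects up to isomorphism.

In $\ACat/\!\approx$, consider $\emptyset$, $\mathbf{0}$ and the contractible dg algebra $\Lambda$ from the proof of Proposition \ref{cells}. All three are subterminal, because the zero transformation between two functors into any of them has invertible components. They are pairwise non-isomorphic, since there is no functor from a non-empty category to $\emptyset$ and no strictly unital functor $\mathbf{0}\to\Lambda$. So the two categories are not equivalent.
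\end{proof}

\end{document}
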